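\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Theories without Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\RQ}{\mathsf{Q}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\INF}{\mathsf{INF}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\meet}{\mathop{\mbox{\Large$\sqcap$}}\nolimits}

\begin{document}

\maketitle

\begin{abstract}
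We show that every finitely axiomatised theory is characterised, modulo mutual interpretability, by a first-order formula that mentions only two preorders on theories: interpretability and direct interpretability.
The same holds for $\RR$, $\PA$ and $\ZF$.
This answers Visser's question whether salient theories have coordinate-free characterisations.
The characterisations are uniform, so a relation on the interpretability degrees of finitely axiomatised theories is definable from the two preorders iff it is arithmetical.
In particular, for such theories, essential undecidability and Pour-El's effective essential incompleteness can be defined without reference to syntax or computation.
\end{abstract}

\section{Introduction}
A theory usually comes with coordinates: a signature, a set of axioms, a G\"odel numbering, an index.
The notions of the theory of incompleteness are defined in these terms.
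This is most visible for the effective notions studied by Pour-El~\cite{PE68} and by Kurahashi and Visser~\cite{KV24}, where the function that produces an independent sentence operates on indices.
Still, the central notions are invariant under mutual interpretability.
One may therefore hope to describe them, and the theories to which they apply, purely by their position among other theories.

Visser~\cite{Vis14} asked whether salient theories have such \emph{coordinate-free} characterisations, for example by first-order formulas over a structure of degrees of interpretability.
He observed that hardly any non-trivial examples were known, and he supplied one.
The Tarski-Mostowski-Robinson theory $\RR$ is definable in the double degree structure of local and global interpretability of c.e.~theories.
In~\cite{Vis21}, he defined several notions, such as the finite model property, from interpretability and theory-extension.
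For the degree structures themselves, see~\cite{Sve78,MPS90,Lin03}.
The nearest general result that we know of belongs to universal algebra.
Je\v{z}ek~\cite{Jez82} showed that, in the lattice of equational theories of a fixed signature, each finitely based theory is definable up to the obvious automorphisms.
There, however, the order is inclusion and the language stays fixed.

We give a positive answer to Visser's question for all finitely axiomatised theories at once, and for theories like $\PA$ and $\ZF$.
We also use a double degree structure.
Let $\DD$ consist of the c.e.~theories with two preorders, interpretability $\lhd$ and direct interpretability $\leq$.
The second is Tarski's original notion from~\cite{TMR53}, in which the domain and identity are left unchanged.
\emph{Definable} will mean first-order definable in $\DD$ without parameters.
We write $\bowtie$ for mutual interpretability.

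\begin{thm}\label{main}
Let $A_0,A_1,\dots$ be an effective enumeration of all sentences.
There are pairwise $\lhd$-incomparable sentences $N_0,N_1,\dots$ such that the following are definable:
\begin{enumerate}[a.]
\item the set of $\lhd$-degrees of the $N_n$, together with the addition and multiplication that it inherits from the subscripts;
\item the relation that holds of $(V,U)$ iff $V\bowtie N_n$ and $A_n\lhd U$, for some $n$.
\end{enumerate}
\end{thm}

Thus $\DD$ defines the natural numbers and, for each theory, the set of G\"odel numbers of the sentences that the theory interprets.
This has the following consequences.

\begin{thm}\label{consequences}
\begin{enumerate}[a.]
\item The $\lhd$-degree of each finitely axiomatised theory is definable. So are the $\lhd$-degrees of $\RR$, $\PA$ and $\ZF$.
\item A relation on the $\lhd$-degrees of finitely axiomatised theories is definable iff it is arithmetical.
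\item A relation on c.e.~theories that is invariant under mutual local interpretability is definable iff it is arithmetical.
\end{enumerate}
\end{thm}

We do not obtain the global degree of every c.e.~theory, and we do not know whether $\lhd$ alone suffices.
Both questions are stated in Section~\ref{alone}.

The proof represents the truth values of formulas by the sizes of finite definable sets.
It is easy to say in $\DD$ that \emph{every} tuple defines a set of a certain size.
The difficulty is to say that \emph{no} tuple defines too many sets, since a degree does not register exceptional tuples that define more than the others.
We overcome this by passing to a reduct in which the exceptional tuples define less than the others.

\subsection{Overview of the Paper}
Section~\ref{notions} fixes the notions.
In Section~\ref{finite}, we use finite permutation groups to define a few very simple theories.
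In Section~\ref{exists}, we obtain from these a substitute for existential quantification over tuples.
Section~\ref{codes} treats a single, arbitrary sentence.
Up to that point, all our formulas mention only $\leq$.
Section~\ref{uniform} makes the construction uniform, proves the two theorems, and applies them to incompleteness.

\section{Notions and Basic Facts}\label{notions}

\subsection{Theories and Interpretations}
A \emph{theory} is a c.e.~set of sentences in a finite relational signature with identity.
It may be inconsistent.
We identify a finitely axiomatised theory with a sentence, and we treat constants as singleton predicates.
The theory $\INF$ says, in the language of identity, that there are infinitely many objects.

We write $U\lhd V$ if $V$ interprets $U$.
As in~\cite{KV24}, interpretations may be relativised, more-dimensional and piecewise, and may translate identity to a congruence.
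Our results hold both if parameters are allowed and if they are not.
A theory with a finite model is interpretable in every theory.
We say that $U$ is \emph{locally interpretable} in $V$ if $V$ interprets each finitely axiomatised sub-theory of $U$.

We write $U\leq V$ if there is a \emph{direct} interpretation of $U$ in $V$.
This is an interpretation that is one-dimensional, unrelativised, parameter-free, and preserves identity.
Mutual direct interpretability is written $\equiv$.
A structure \emph{carries} $U$ if it defines, without parameters, a model of $U$ on its whole domain.
A class of theories is \emph{$\leq$-definable} if it is definable by a formula that mentions only $\leq$.
A single theory is $\leq$-definable if its $\equiv$-class is.

\subsection{The Lattice of Direct Degrees}
The $\leq$-supremum $U\sqcup V$ is the union of $U$ and $V$, after their signatures have been made disjoint.
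The infimum $U\sqcap V$ has in addition a fresh $0$-ary symbol, and says that $U$ holds if this symbol is true and $V$ holds otherwise.
It is also the $\lhd$-infimum.

By translating the $0$-ary symbols, and by using definitions by cases in the other direction, we see the following.
We have $U_1\sqcap\dots\sqcap U_m\leq V$ iff there are sentences $\phi_1,\dots,\phi_m$ such that $V$ proves that exactly one of them holds and $U_i\leq V+\phi_i$ for each $i$.
We call the $\phi_i$, together with the translations, a \emph{witness} of the inequality.
In a model of $V+\phi_i$, the witness \emph{selects} $U_i$ and a model of it.

A theory $T$ is \emph{negligible for} $V$ if $Z\sqcap T\leq V$ implies $Z\leq V$, for all $Z$.
A consistent theory $V$ is \emph{prime} if $Y\sqcap Z\leq V$ implies $Y\leq V$ or $Z\leq V$.
The next lemma is immediate from the description of witnesses.

\begin{lem}\label{basic}
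\begin{enumerate}[a.]
\item If no model of $V$ carries $T$, then $T$ is negligible for $V$.
\item If $T$ is negligible for $V$ and $T\leq V+\neg\,\chi$, then $V+\chi\leq V$.
\item Consistent complete theories are prime.
\end{enumerate}
\end{lem}

\section{Finite Models}\label{finite}
Fix $k\geq 6$, put $q_i:=2^{3^{k-i}}$ for $0\leq i\leq k$, and put $P:=q_0$.
So $q_k=2$ and $q_{i-1}=q_i^3$.
We consider the following complete extensions of $\INF$.
\begin{itemize}
\item $C_j$ has $j$ distinct constants.
\item $F_s$ has a unary predicate with exactly $s$ elements, where $s\geq 1$.
\item $E$ has equivalence relations ${\approx_0}\supseteq\dots\supseteq{\approx_k}$, where every $\approx_i$-class has $q_i$ elements.
\end{itemize}
For each such theory $T$, let $T^-$ be the sentence obtained by dropping $\INF$.
The aim of this section is to prove:

\begin{thm}\label{simple}
The theories $\INF$, $C_j$, $F_s$ and $E$ are $\leq$-definable.
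\end{thm}

\subsection{Permutation Groups}
Suppose $V$ has a complement $V'$ in the lattice of direct degrees.
There is a sentence $\phi$ of pure identity with $V\leq\phi$ and $V'\leq\neg\,\phi$.
A model of $V+\neg\,\phi$ would carry the inconsistent theory $V\sqcup V'$, so $V\equiv\phi$.
Conversely, every sentence of pure identity has a complement.

It follows that the maximal consistent complemented degrees are those of the sentences $S_n$, saying that there are exactly $n$ objects.
We can define $\INF$ as the least theory whose supremum with each $S_n$ is inconsistent.
We can also say that something holds \emph{for almost all $n$}: there is a complemented $Y\leq\INF$ such that it holds whenever $Y\leq S_n$.

A theory above $S_n$ is the infimum of the complete theories of its finitely many models.
So the prime degrees above $S_n$ are the degrees of the $n$-element structures.
In a finite structure, the definable relations are the invariant ones, and every subgroup of $\Sym(n)$ is the automorphism group of an $n$-ary relation.
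Hence these degrees correspond to the conjugacy classes of subgroups of $\Sym(n)$.
Let $[H]$ be the degree corresponding to $H$.
We have $[G]\leq[H]$ iff $H$ is conjugate to a subgroup of $G$.
In this case we write $H\sqsubseteq G$.
Thus our formulas can speak about permutation groups and $\sqsubseteq$.

For $m\leq n$, we regard $\Sym(m)$ as a subgroup of $\Sym(n)$.
On its subgroups, the relation $\sqsubseteq$ does not depend on $n$.

\begin{lem}\label{stab}
There is a first-order condition ${\sf Stab}(G,H)$ in terms of $\sqsubseteq$ with the following properties, for $m\geq 11$.
If ${\sf Stab}(\Sym(m),H)$, then $H$ is conjugate to $\Sym(m-1)$.
If $m$ is prime, then ${\sf Stab}(\Sym(m),\Sym(m-1))$.
\end{lem}

\begin{proof}
The \emph{atoms} of $\sqsubseteq$ are the classes of groups of prime order.
Call a group \emph{primary} if exactly one atom lies below it.
Primary groups have prime power order, and non-trivial cyclic groups of prime power order are primary.
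Let ${\sf Stab}(G,H)$ say that $H$ is maximal among the groups strictly below $G$, and that there is an atom $Z\sqsubseteq G$ such that every primary $K\sqsubseteq G$ satisfies $Z\sqsubseteq K$ or $K\sqsubseteq H$.

If $m$ is prime, let $Z$ be generated by an $m$-cycle.
A primary subgroup of $\Sym(m)$ that is not above $Z$ is a $q$-group with $q\neq m$, so it fixes one of the $m$ points.
This proves the second claim.

Now suppose ${\sf Stab}(\Sym(m),H)$, as witnessed by $Z$, and take $H\subseteq\Sym(m)$.
Then $H$ lies above all atoms of $\Sym(m)$ but at most one.
In particular, it contains a transposition or a $3$-cycle.
If $H$ were primitive, it would be the alternating group, by Jordan's theorem \cite[Theorem~3.3A]{DM96}.
It would then miss the atoms generated by one transposition and by a product of three disjoint transpositions.
If $H$ were transitive and imprimitive, its order would have no prime divisor above $m/2$.
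But there are two primes in $(m/2,m]$, since $m\geq 11$; see~\cite{Ram19}.
So $H=\Sym(j)\times\Sym(m-j)$ with $1\leq j\leq m/2$.

Let $q\leq m$ be a prime other than the order of $Z$, and write $m=\sum_e d_eq^e$ in base $q$.
A permutation with $d_e$ cycles of length $q^e$, for each $e$, generates a primary group that is not above $Z$.
Hence it preserves a set of size $j$.
So each base $q$ digit of $j$ is at most the corresponding digit of $m$, and $q$ does not divide $\binom mj$, by Lucas's theorem.
Thus $\binom mj$ is a prime power.
Every prime power that divides $\binom mj$ is at most $m$, so $j=1$.
\end{proof}

\subsection{Passing to the Limit}
Call $V$ \emph{tight} if, whenever $V\leq V'\sqcup\INF$, we have $V\leq V'\sqcup S_n$ for almost all $n$.
By compactness, sentences are tight.
If $V$ is tight and $V\sqcup\INF\equiv T$, where $T$ is one of our theories, then $V\sqcup S_n\equiv T^-\sqcup S_n$ for almost all $n$.
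So, once $T$ is $\leq$-definable, we may mention $T^-\sqcup S_n$ under the quantifier `for almost all $n$'.
The following lemma takes us in the other direction.

\begin{lem}\label{limit}
Let $T$ be one of $C_j$, $F_s$, $E$.
Let $\mc H_n$ be a set of subgroups of $\Sym(n)$, for each $n$.
Suppose that, for almost all $n$, we have $T^-\leq[H]$ for all $H\in\mc H_n$.
Suppose also that infinitely many $\mc H_n$ contain the automorphism group of a model of $T^-$.
Then $T$ is the greatest theory of the form $U\sqcup\INF$ such that, for almost all $n$, we have $U\leq[H]$ for all $H\in\mc H_n$.
\end{lem}

\begin{proof}
The sentence $T^-$ is such a $U$.
Any such $U$ is carried by arbitrarily large finite models of $T^-$.
In these models, partial isomorphisms extend to automorphisms, so the translations can be taken quantifier-free.
Modulo equivalence, there are only finitely many quantifier-free translations.
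Hence one of them works in arbitrarily large finite models.
Since $T$ is complete, it interprets $U$ in $T$, by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
We have already defined $\INF=C_0$.
In the other cases we apply Lemma~\ref{limit}.

\medskip
\emph{The theory $C_{j+1}$.}
We have $C_j^-\sqcup S_n\equiv[\Sym(n-j)]$.
Let $\mc H_n$ consist of the $H$ with ${\sf Stab}(\Sym(n-j),H)$, and use Lemma~\ref{stab}.

\medskip
\emph{The theory $F_s$.}
Let $n>2s$.
Let $\mc H_n$ consist of the $\sqsubseteq$-greatest $H$ with $\Sym(n-s)\sqsubseteq H$ and $\Sym(n-s+1)\not\sqsubseteq H$.
If $H$ contains $\Sym(X)$, where $|X|=n-s$, and $g\in H$, then $X$ and $gX$ overlap, so $H$ contains $\Sym(X\cup gX)$.
Hence the greatest such $H$ is $\Sym(s)\times\Sym(n-s)$.

\medskip
\emph{The theory $E$.}
A group acts freely iff no atom below it is below $\Sym(n-1)$.
The maximal groups that act freely are the regular ones, since a group $G$ that acts freely with $r$ orbits is contained in a regular copy of $G\times\mathbb Z/r\mathbb Z$.
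Let $\mc H_n$ consist of the $H$ that contain a regular group and satisfy, for each $i\leq k$,
\[ F^-_{q_i}\leq[H]\sqcup C_1^- \quad\text{and}\quad F^-_r\not\leq[H]\sqcup C^-_1 \text{ whenever } q_i<r\leq q_i^2. \]
Such an $H$ is transitive.
So the displayed conditions say that the stabiliser $H_a$ of a point preserves a set of size $q_i$, but no set with size in $(q_i,q_i^2]$.

The automorphism group of a large finite model of $E^-$ is in $\mc H_n$.
It contains a regular cyclic group, and an $H_a$-invariant set that is not included in the $\approx_i$-class of $a$ has more than $q_i^2$ elements.

Conversely, let $H\in\mc H_n$.
Choose an $H_a$-invariant set $X^i_a$ of size $q_i$ for one point $a$, and transport it by $H$ to all points.
The three sets
\[ X^i_a\cup\{a\},\qquad \textstyle\bigcup_{b\in X^i_a}X^i_b,\qquad X^i_a\cup X^{i+1}_a \ \ (\text{for } i<k) \]
are $H_a$-invariant and have at most $q_i^2$ elements.
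So, in turn, each of them equals $X^i_a$.
Thus the $X^i_a$ are the classes of an $H$-invariant model of $E^-$.
\end{proof}

\section{An Existential Quantifier}\label{exists}
Given a theory $U$, add an argument place to each of its symbols, so that a structure for the new signature is a family of structures indexed by its points.
Let $\Box U$ be $\INF$ together with the statement that all members of the family satisfy $U$.
Let $\Diamond U$ be $\INF$ together with the statement that a new unary predicate is non-empty, and that the members indexed by its elements satisfy $U$.

The operation $\Box$ is $\leq$-definable, since $\Box U$ is the least $V\geq\INF$ with $U\leq V\sqcup C_1$.
We will not define $\Diamond$.
Instead we define classes of theories that contain the $\Diamond^iU$ and behave like them in the presence of $E$.
Let $\mc K_0(U)$ be the $\equiv$-class of $U$.
For $1\leq i\leq k$, put:
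\[ T\in\mc K_i(U) \quad\text{iff}\quad T\sqcap\Box F_{q_i}\leq\Box(T'\sqcap F_{q_i})\ \text{ for some } T'\in\mc K_{i-1}(U). \]
By Theorem~\ref{simple}, this is a $\leq$-definable relation between $T$ and $U$.

In a structure that carries $E$ via a fixed translation, we call the $\approx_0$-classes \emph{cells}.
A formula is \emph{cellular} if it is invariant under $\approx_0$ in each argument.

\begin{thm}\label{diamond}
Let $i\leq k$.
\begin{enumerate}[a.]
\item $\Diamond^iU\in\mc K_i(U)$.
\item Fix a direct interpretation of $E$ in $V$.
Let $J(z_1,\dots,z_i)$ be a formula, and let $\tau(\vec z\,)$ be a translation that is direct except for having the parameters $\vec z$.
Suppose $V$ proves that $J$ and the formulas of $\tau$ are cellular, that $J$ is non-empty, and that $\tau(\vec z\,)$ satisfies each axiom of $U$ whenever $J(\vec z\,)$.
Then $T\leq V$ for every $T\in\mc K_i(U)$.
\end{enumerate}
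\end{thm}

\begin{proof}
(a). In a model of $\Box(T'\sqcap F_{q_i})$, either some point indexes a model of $T'$, or all points index models of $F_{q_i}$.
So $\Diamond T'\sqcap\Box F_{q_i}\leq\Box(T'\sqcap F_{q_i})$.
Now use induction on $i$.

\medskip
(b). Let $Z_i$ have the symbols $\approx_0,\dots,\approx_i$, an $i$-ary symbol $J$, and the symbols of $U$ with $i$ extra argument places.
Its axioms are $\INF$, the axioms of $E$ for $\approx_0,\dots,\approx_i$, and the statements that $V$ is assumed to prove.
We have $Z_i\leq V$.
We show, by induction on $i$, that $T\leq Z_i$ for all $T\in\mc K_i(U)$.
The case $i=0$ is trivial.

Let $T\in\mc K_i(U)$, as witnessed by $T'$.
In a model of $Z_i$, call a point \emph{special} if it is the first coordinate of a tuple in $J$.
The special points form a non-empty union of cells.
Let $Z'$ be like $Z_i$, except that $\approx_i$ is present only on the non-special points.
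Clearly $Z'\leq Z_i$.

In a model of $Z'$, each special point defines a model of $Z_{i-1}$ and hence, by the induction hypothesis, a model of $T'$.
Each non-special point defines its $\approx_i$-class.
These definitions are uniform, so
\[ T\sqcap\Box F_{q_i}\leq\Box(T'\sqcap F_{q_i})\leq Z'. \]
In a model of $Z'$, a permutation is an automorphism as soon as it maps each cell to itself and respects the equivalence relations that are present.
Let $a$ be special.
Apart from $\{a\}$, every orbit of the stabiliser of $a$ has at least $q_{i-1}-1>q_i$ elements.
As $q_i\geq 2$, no set of size $q_i$ is definable from $a$.
So no model of $Z'$ carries $\Box F_{q_i}$.
By Lemma~\ref{basic}(a), we find $T\leq Z'\leq Z_i$.
\end{proof}

\section{Codes}\label{codes}
In this section, we fix a sentence $W$ without $0$-ary symbols.
We assume that it has a binary symbol $\preceq$ and implies that $\preceq$ is a reflexive linear order of its, possibly empty, field.
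Let $W_n$ be $W$ together with the statement that this field has $n$ elements.

Choose $k$ to be at least three times the largest arity, and such that the variables of $W$ are among $v_1,\dots,v_k$.
We use $\exists$ as the only quantifier.
Let $\Phi$ be a finite set of formulas in these variables that is closed under subformulas and contains $W$, all atomic formulas, and all formulas $\exists v_j\,(v_i=v_j)$.

The letter $I$ ranges over non-empty subsets of $\{1,\dots,k\}$.
Let $\Phi_I$ consist of the members of $\Phi$ whose free variables are among the $v_i$ with $i\in I$.
The \emph{type} of an $I$-indexed tuple in a structure is the set of members of $\Phi_I$ that it satisfies.

\subsection{The Intended Structures}
We use the following \emph{kinds}:
\begin{itemize}
\item the \emph{pointer kinds} $1,\dots,k$;
\item the \emph{idle kind} $0$;
\item the \emph{label kinds} $\rho_1,\dots,\rho_k$, $\delta$, $\delta'$, $\epsilon^+$, $\epsilon^-$, and $(I,p)$ for $p\subseteq\Phi_I$.
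\end{itemize}
Put $h(s):=(sP)^{sP+3}$.
In the order just given, assign to each kind $\lambda$ an even number $s_\lambda$.
We demand that $s_1>2k+2$, that each number $s$ is followed by a number above $2h(s)^2$, and that $s_0$ divides the numbers of the label kinds.
The \emph{window} of $\lambda$ is the interval $[s_\lambda,h(s_\lambda)]$.

Let $\mc A$ be an infinite structure for the signature of $W$.
A \emph{name of sort $i$} is a triple $(i,u,m)$ with $1\leq i\leq k$ and $u,m\in\mc A$.
Its \emph{value} is $u$.
A \emph{tag of sort $i$} is a pair $(i,m)$ with $0\leq i\leq k$ and $m\in\mc A$.

The structure $B(\mc A)$ is a disjoint union of finite \emph{clusters}, each with a kind and a \emph{support}.
There is one cluster for each entry of the following table.

\begin{center}
\begin{tabular}{ll}
kind & support\\ \hline
$i\geq 1$ & a name and a tag, both of sort $i$\\
$0$ & a tag of sort $0$\\
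$\rho_i$ & a tag of sort $i$\\
$\delta$ & two distinct names of the same sort\\
$\delta'$ & two distinct tags of the same non-zero sort\\
$\epsilon^+$ & names of sorts $1$ and $2$, with values $u_1\preceq u_2$\\
$\epsilon^-$ & names of sorts $1$ and $2$, with values $u_1\not\preceq u_2$\\
$(I,p)$ & one name of each sort in $I$, with values of type $p$
\end{tabular}
\end{center}

A cluster of kind $\lambda$ consists of $s_\lambda$ cells.
Each cell has $P$ points and is subdivided as in $E$.
A cluster of a pointer kind is called a \emph{pointer}.
Each pointer and each idle cluster forms one \emph{team}.
A cluster of a label kind is partitioned into teams of $s_0$ cells.
The support of a tuple of points is the union of the supports of the clusters that it meets.

The relations of $B(\mc A)$ are the $\approx_i$, being in the same team, being in the same cluster, a predicate for each kind, and one relation of arity $k+1$.
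The latter says that none of $x,y_1,\dots,y_k$ is in an idle cluster, and that the support of $x$ is included in that of $\vec y$.

A fixed piecewise translation interprets $B(\mc A)$ in $\mc A$.
For a theory $U\supseteq\INF$ in the signature of $W$, let $B(U)$ be the common theory of the $B(\mc A)$ with $\mc A\models U$.
It is c.e., and $B(U)\lhd U$.
By compactness, each of its models is elementarily equivalent to one of these $B(\mc A)$.

We define $B^-(\mc A)$ and $B^-(U)$ in the same way, but without the clusters of the kinds $(I,p)$.
Then $B^-(\mc A)$ depends only on the domain of $\mc A$ and on $\preceq$.
We obtain a copy of $B^-(\mc A)$ on the domain of $B(\mc A)$ by turning each team of those clusters into an idle cluster.
Hence $B^-(U)\leq B(U)$.

The \emph{spectrum} of a tuple $\vec a$ in $B(\mc A)$ is the set of $s\geq 1$ such that some set of $sP$ points is definable from $\vec a$.
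We say that $\vec a$ \emph{shows} $\lambda$ if its spectrum meets the window of $\lambda$.
An \emph{$I$-transversal} consists of one point in a pointer of kind $i$, for each $i\in I$.
Its values are the values of the names in its support.

\begin{lem}\label{spectra}
Let $\vec a$ be a tuple of length $|I|$ in $B(\mc A)$.
\begin{enumerate}[a.]
\item Suppose $\vec a$ shows all kinds in $I$, or it shows all kinds in $I\setminus\{i\}$ together with $\rho_i$ and some $(I,p)$, where $i\in I$.
Then $\vec a$ is an $I$-transversal.
\item Suppose $\vec a$ is an $I$-transversal.
Then it shows at most the following kinds: $i$ and $\rho_i$ for $i\in I$; the kinds $(I',p)$, where $I'\subseteq I$ and $p$ is the type of the corresponding values; and, if $1,2\in I$, the one of $\epsilon^+,\epsilon^-$ that is correct for its values.
\item The spectrum of an $I$-transversal contains neither $s_i-2$ nor $2s_i$, for $i\in I$.
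If $I=\{i\}$, its only elements up to $h(s_0)^2$ are $1$, $s_i-1$ and $s_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Permutations of the names and tags that preserve sorts and values induce automorphisms of $B(\mc A)$.
So a finite set $X$ that is definable from $\vec a$ lies within the clusters whose support is included in that of $\vec a$.
There are at most $2^{k^2+1}\leq P$ of these.
Call $\lambda$ \emph{present} if it is the kind of such a cluster, or if $\lambda=0$ and $\vec a$ meets a cluster of a label kind.

Permutations inside a cluster that respect all its partitions are automorphisms too.
So $X$ either includes or avoids each of the following \emph{pieces}: a cluster that $\vec a$ does not meet; a cluster of a label kind minus the teams that $\vec a$ meets; a team that $\vec a$ meets minus the cells that $\vec a$ meets.
Each piece in $X$ has between $s_\lambda/2$ and $s_\lambda$ cells, for some present $\lambda$.
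The remainder of $X$ lies in at most $k$ cells.

If $X$ includes no piece, then $|X|/P$ is below all windows.
Otherwise, for the largest $\lambda$ that occurs, we have $s_\lambda/2\leq|X|/P\leq h(s_\lambda)$.
It follows that $\vec a$ shows only kinds that are present.
This gives (b).

In case (a), the support of $\vec a$ contains a tag and a name of every sort in $I$.
A point supplies tags of at most one sort, so each point of $\vec a$ supplies a tag.
A point that supplies both a tag and a name lies in a pointer and supplies just one name.
So $\vec a$ is an $I$-transversal.

For (c), a definable set of $sP$ points that includes a cluster of a label kind has $s>h(s_0)^2$.
For the other definable sets of $sP$ points, we have $s=e+\sum_{l\in I'}(s_l-1)$, where $0\leq e\leq|I|$ and $I'$ is a possibly empty subset of $I$.
The claims now follow from the growth of the $s_l$.
\end{proof}

\subsection{The Definition}
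We write $\lab\lambda$ for $F_{s_\lambda P}$.
Put
\[ n_I:=P\sum_{i\in I}s_i \qquad\text{and}\qquad Y_I:=\lab 0\sqcap\lab\delta\sqcap\lab{\delta'}\sqcap\meet_{i\notin I}\lab{\rho_i}, \]
where $i$ ranges over $\{1,\dots,k\}$.
For $i\notin I$ and $\exists v_i\,\psi\in\Phi_I$, put
\[ G_{I,i,\psi}:=\lab{\rho_i}\sqcup\meet_{p\,\ni\,\psi}\lab{I\cup\{i\},p}. \]

Let $L:=h(s)^2$, where $s$ is the largest of the $s_\lambda$.
For $1\leq j\leq k$, call a set $\Sigma\subseteq\{1,\dots,L\}$ \emph{$j$-forbidden} if it is not included in the spectrum of any $j$-tuple in any $B(\mc A)$ with $\mc A\models W+\INF$.
Let $X_j$ be the infimum, over the $j$-forbidden sets $\Sigma$, of the theories $\bigsqcup_{s\in\Sigma}F_{sP}$.
There are only finitely many such $\Sigma$, and we do not need to find them effectively.

\begin{defn}
A theory $V\geq\INF$ is a \emph{pre-code} if:
\begin{enumerate}[(C1)]
\item $\lab 0\sqcap\dots\sqcap\lab k\leq V\sqcup C_1$;
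\item $Y_{\{1,2\}}\sqcap\lab{\epsilon^+}\sqcap\lab{\epsilon^-}\leq V\sqcup C_{n_{\{1,2\}}}$.
\end{enumerate}
A pre-code $V\geq E$ is a \emph{$W$-code} if, moreover:
\begin{enumerate}[(C1)]
\setcounter{enumi}{2}
\item $Y_I\sqcap\meet_p\lab{I,p}\leq V\sqcup C_{n_I}$, for all $I$;
\item $T\leq V$, for all $T\in\mc K_1(\lab 1)$;
\item $Y_I\sqcap T\sqcap\meet_{p\,\not\ni\,\exists v_i\psi}\lab{I,p}\leq V\sqcup C_{n_I}$, whenever $i\notin I$, $\exists v_i\,\psi\in\Phi_I$ and $T\in\mc K_1(G_{I,i,\psi})$;
\item there are $T_j\in\mc K_j(X_j)$ such that $T_1\sqcap\dots\sqcap T_k$ is negligible for $V$.
\end{enumerate}
\end{defn}

By Theorem~\ref{simple}, the classes of pre-codes and of $W$-codes are $\leq$-definable.

\begin{prop}\label{complete}
Suppose $U\supseteq W+\INF$.
Then $B(U)$ is a $W$-code and $B^-(U)$ is a pre-code.
\end{prop}

\begin{proof}
Every point defines its team.
This gives (C1).

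Consider $n_I$ distinct points.
If one of them is not in a pointer, it defines a model of $\lab 0$.
If one is in a pointer of kind $i\notin I$, it defines a model of $\lab{\rho_i}$.
If two are in different pointers of the same kind, they define a model of $\lab\delta$ or of $\lab{\delta'}$.
In the remaining case, by counting, the points fill exactly one pointer of each kind in $I$.
They then define the cluster of kind $(I,p)$ that is supported by the names of these pointers.
If $I=\{1,2\}$, they also define the corresponding cluster of kind $\epsilon^+$ or $\epsilon^-$.
This gives (C2) and (C3).

For (C4), apply Theorem~\ref{diamond}(b), where $J$ holds of the points in pointers of kind $1$.

For (C5), only one case is left: the constants fill pointers as above, and the type $p$ contains $\exists v_i\,\psi$.
We apply Theorem~\ref{diamond}(b) to the corresponding finite extension of $B(U)\sqcup C_{n_I}$.
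Let $J(z)$ say that $z$ is in a pointer of kind $i$ and that the extended tuple of values has $\psi$ in its type.
From such a $z$ and the constants we define the two clusters that give a model of $G_{I,i,\psi}$.
All these relations are cellular.

For (C6), take $T_j:=\Diamond^jX_j$, which is in $\mc K_j(X_j)$ by Theorem~\ref{diamond}(a).
By the definition of $X_j$, no $B(\mc A)$ with $\mc A\models U$ carries $T_j$.
So no model of $B(U)$ does, and Lemma~\ref{basic}(a) applies.
\end{proof}

\subsection{Decoding}
Fix witnesses of (C1) and (C2) for a pre-code $V$.
We read the constants as variables.
So the first witness selects a kind and a set at each point, and the second does so at each sequence of $n_{\{1,2\}}$ distinct points.

Let $R(x,y)$ say that the kinds selected at $x$ and $y$ are $1$ and $2$, that the selected sets are disjoint, and that $\epsilon^+$ is selected at some enumeration of their union.
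A \emph{ladder of length $n$} consists of $x_1,\dots,x_n,y_1,\dots,y_n$ such that $R(x_i,y_j)$ iff $i\leq j$.
We say that $V$ \emph{has index $n$} if, for some choice of the witnesses, $V$ proves that the longest ladder has length $n$.
If $V$ has index $n$ and $V\leq V'$, then $V'$ has index $n$, since we can translate the witnesses.

\begin{thm}\label{sound}
Let $V$ be a $W$-code.
Then $W\lhd V$.
If $V$ has index $n$, then $W_n\lhd V$.
\end{thm}

\begin{proof}
Fix a direct interpretation of $E$ and witnesses of (C1)--(C5), where we take $\Diamond\lab 1$ for $T$ in (C4) and $\Diamond G_{I,i,\psi}$ for $T$ in (C5).
If $V$ has index $n$, we use witnesses that show this.

Let $\vec a$ be a $j$-tuple of cells in a model of $V$, where $1\leq j\leq k$.
Let $\Sigma(\vec a)$ be the set of $s\in\{1,\dots,L\}$ such that some cellular formula defines a union of $s$ cells from $\vec a$.
The model is \emph{clean} if no such $\Sigma(\vec a)$ is $j$-forbidden.

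Cleanliness is expressed by a set of sentences.
Each of these sentences $\chi$ denies that certain formulas are cellular and define, from some $j$-tuple, sets of the sizes listed in a certain $j$-forbidden set.
With the $T_j$ of (C6), Theorem~\ref{diamond}(b) gives $T_j\leq V+\neg\,\chi$.
So, for every finite conjunction $\chi$ of these sentences, we have $T_1\sqcap\dots\sqcap T_k\leq V+\neg\,\chi$.
By Lemma~\ref{basic}(b), it follows that $V+\chi\leq V$.
By compactness, it now suffices to give one translation that defines a model of $W$, respectively $W_n$, in every clean model.

We work in a clean model and measure sets in cells.
We say that $\vec a$ shows $\lambda$ if $\Sigma(\vec a)$ meets the window of $\lambda$.
By cleanliness, $\Sigma(\vec a)$ is included in the spectrum of a tuple of the same length in some $B(\mc A)$ with $\mc A\models W$.
We call such a tuple a \emph{shadow} of $\vec a$.
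It shows every kind that $\vec a$ shows.

\medskip
\emph{Step 1: teams.}
For a cell $a$ and $0\leq i\leq k$, consider the sets that (C1) selects with kind $i$ at points of $a$.
Let $K_i(a)$ consist of the cells that meet one of these sets.
It is empty or has between $s_i$ and $s_iP^2$ cells.
Let $D_i$ be the set of $a$ for which it is non-empty.

Every cell is in some $D_i$, and a cell in $D_i$ shows $i$.
By Lemma~\ref{spectra}, a cell that shows a pointer kind shows no other kind among $0,\dots,k$.
So the $D_i$ partition the cells.
By (C4), some cell shows $1$, so $D_1$ is non-empty.
For $a\in D_i$, write $K(a):=K_i(a)$.

We claim that, for $i\geq 1$, the sets $K(a)$ with $a\in D_i$ partition $D_i$ and have size $s_i$.
We use induction on $i$.
Let $a\in D_i$.
By Lemma~\ref{spectra}(c), the only possible members of $\Sigma(a)$ up to $h(s_0)^2$ are $1$, $s_i-1$ and $s_i$.
Hence $K(a)$ has size $s_i$ and contains $a$.
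The union of the $K(b)$ with $b\in K(a)$ has size at most $h(s_0)^2$, so it equals $K(a)$.
Therefore each $b\in K(a)$ lies in some $D_l$ with $1\leq l\leq i$.

The cells $b\in K(a)$ with $l<i$ form a subset of $K(a)\setminus\{a\}$ that is definable from $a$.
Given the possible sizes of this subset and of its complement, it is empty or all of $K(a)\setminus\{a\}$.
In the second case, the induction hypothesis would partition a set of the odd size $s_i-1$ into sets of even size.
So all $b\in K(a)$ lie in $D_i$, and $K(b)=K(a)$.
This proves the claim.
It follows that the set selected at a point of $a$ is exactly the union of $K(a)$.

\medskip
\emph{Step 2: types.}
Let $\vec a\in\prod_{i\in I}D_i$.
By Lemma~\ref{spectra}(a), its shadow is an $I$-transversal.
The sets $K(a_i)$ are disjoint and together contain $n_I$ points.
At each enumeration of these points, (C3) selects a kind $\lambda$ and a set of $s_\lambda P$ points.

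Take all cells that meet a set selected in this way with a given $\lambda$.
There are at least $s_\lambda$ and at most $n_I!\cdot s_\lambda P$ of them.
Since $n_I\leq s_0P\leq s_\lambda P$, this number is in the window of $\lambda$.
So $\vec a$ shows $\lambda$.
By Lemma~\ref{spectra}(b), we have $\lambda=(I,p)$, where $p$ is the type of the values of the shadow.
In particular, $p$ does not depend on the enumeration.
We put $\tp(\vec a):=p$.

The function $\tp$ is definable, and each of its values is realised in a model of $W$.
It is compatible with restriction to $I'\subseteq I$, because $\vec a$ shows whatever its sub-tuples show.
By the same reasoning, for $I=\{1,2\}$, (C2) selects $\epsilon^+$ at an enumeration iff $(v_1\preceq v_2)\in\tp(\vec a)$.

\medskip
\emph{Step 3: witnesses.}
Suppose $i\notin I$ and $\exists v_i\,\psi\in\tp(\vec a)$.
We claim that $\psi\in\tp(\vec a,c)$ for some $c\in D_i$.

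At an enumeration as above, (C5) must select $\Diamond G_{I,i,\psi}$.
Otherwise $\vec a$ would show a kind that Lemma~\ref{spectra}(b) excludes.
So the enumeration and some further point define a model of $G_{I,i,\psi}$.
Let $c$ be the cell of that point.
We take unions as in Step~2, now also over the relevant points of $c$.
This costs a factor $P$, which the windows allow for.
So $(\vec a,c)$ shows $\rho_i$ and some $(I\cup\{i\},p)$ with $\psi\in p$.

By Lemma~\ref{spectra}(a), the shadow of $(\vec a,c)$ is an $(I\cup\{i\})$-transversal.
Hence $c\in D_l$ for some $l\in I\cup\{i\}$.
Suppose $l\in I$.
We have $c\neq a_l$, since $\vec a$ does not show $\rho_i$.
By Step~1, either $K(a_l)\setminus\{a_l,c\}$ has size $s_l-2$, or $K(a_l)\cup K(c)$ has size $2s_l$.
Both contradict Lemma~\ref{spectra}(c).
So $c\in D_i$, and $\tp(\vec a,c)=p$ by Lemma~\ref{spectra}(b).

\medskip
\emph{Step 4: the model.}
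Let $D:=D_1\cup\dots\cup D_k$, and say that the members of $D_i$ have sort $i$.
For $a,b\in D$ of distinct sorts $i,j$, write $a\doteq b$ if $(v_i=v_j)\in\tp(a,b)$.
By Step~2, this relation is symmetric, and it is transitive on triples of distinct sorts.
By Step~3, every $a\in D$ is $\doteq$-related to a cell of each other sort.

Put $a\sim b$ if $a\doteq c\doteq b$ for some $c$.
Suppose this holds, that $d\doteq a$, and that $d$ and $b$ have distinct sorts.
Choose $e\doteq c$ of a sort different from those of $a,b,c,d$.
Then $a\doteq e$, $b\doteq e$ and $d\doteq e$, whence $d\doteq b$.
It follows that $\sim$ is an equivalence relation.
It agrees with $\doteq$ on cells of distinct sorts, and each of its classes meets every $D_i$.

Let $\mc M$ have domain $D/{\sim}$.
An $r$-ary symbol $S$ holds of the classes of $a_1\in D_1,\dots,a_r\in D_r$ if $S(v_1,\dots,v_r)\in\tp(\vec a)$.
We claim that, for $\phi\in\Phi_I$ and $\vec a\in\prod_{i\in I}D_i$,
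\[ \mc M\models\phi[\vec a] \quad\text{iff}\quad \phi\in\tp(\vec a). \]

First consider two atomic formulas with the symbol $S$, evaluated at two tuples, such that corresponding arguments are $\sim$-equivalent.
They involve at most $2r$ sorts.
Since $k\geq 3r$, we can choose a third list of representatives of the arguments, of $r$ further sorts.
By Step~2, each of the two given instances agrees with the third one.
So $\mc M$ is well defined, and the claim holds for atomic formulas.

The propositional cases hold because types are realised.
For $\phi=\exists v_i\,\psi$, we may assume $i\notin I$.
To arrange this we delete $a_i$, after adding a cell of another sort if necessary.
One direction is then Step~3.
The other follows from Step~2, by choosing a representative of the witness in $D_i$.

Since $W$ belongs to every $\tp(\vec a)$, we have $\mc M\models W$.
By Steps~1 and~2, $R(x,y)$ holds iff the cells of $x$ and $y$ are in $D_1$ and $D_2$ and their classes stand in the relation $\preceq$.
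So, if the longest ladder has length $n$, the field of $\preceq$ has $n$ elements.
\end{proof}

If $W$ has no finite models, we have now characterised its $\lhd$-degree: it is the least one that contains a $W$-code.

\section{Uniformity}\label{uniform}
The formula that defines the $W$-codes depends on $W$.
To treat a sequence of sentences by one formula, we pack the sequence into a single $W$ and use the index to pick out a member.

\subsection{Indices}
\begin{lem}\label{index}
Every prime pre-code $V$ with $V\lhd\INF$ has an index.
\end{lem}

\begin{proof}
Fix witnesses of (C1) and (C2).
The theory $V$ has a model $\mc N$ that is interpretable in a countably infinite set without structure.
So $\mc N$ is stable and has only finitely many parameter-free definable relations of each arity.
Hence there is an $m$ such that $\mc N$ does not carry the extension of $V$ by `there is a ladder of length $m$'.

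Since $V$ is prime, there is an $n<m$ such that $V$ directly interprets its own extension by `the longest ladder has length $n$'.
Composing the witnesses with this interpretation, we see that $V$ has index $n$.
\end{proof}

The next lemma combines two classical devices: Trakhtenbrot's description of computations by finite models~\cite{Tra50}, and the satisfaction predicates of Kleene~\cite{Kle52} and of Craig and Vaught~\cite{CV58}.

\begin{lem}\label{pack}
For every computable sequence of sentences $(A_n)_{n\in\omega}$, there is a sentence $W$ as in Section~\ref{codes} with the following properties.
We have $A_n\lhd W_n$.
If $A_n\lhd U$ and $\INF\lhd U$, then $W_n+\INF\lhd U$.
\end{lem}

\begin{proof}
By the usual effective coding of structures as graphs \cite[Section~5.5]{Hod93}, we may assume that each $A_n$ has just one binary symbol.
There is a sentence $\Gamma$ with a symbol $\preceq$ such that, for each $n$, it has exactly one model in which the field of $\preceq$ has $n$ elements.
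This model is the finite record of the computation of $A_n$ from $n$.
We let the output of the computation be a table of the variables and subformulas of $A_n$, so that these and their syntactical relations are uniformly definable.

The sentence $W$ divides its domain into four parts.
The first is a model of $\Gamma$.
The second is a non-empty graph.
The third is a non-empty set of assignments: each of them gives every listed variable a value in the graph, and the set is closed under changing one value.
The fourth part is unconstrained.
Finally, $W$ has a satisfaction relation between the listed subformulas and the assignments.
It says that this relation obeys Tarski's clauses and that all assignments satisfy the whole sentence.

In a model of $W_n$, the table is the true, finite one.
By induction on the subformulas, the graph satisfies $A_n$.
Conversely, given an interpretation of $A_n$ in a theory without finite models, we use finitely many one-element pieces for the first part, tuples for the assignments, and a copy of the domain for the fourth part.
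\end{proof}

\begin{prop}\label{relations}
Let $(A^1_n)_{n\in\omega},\dots,(A^d_n)_{n\in\omega}$ be computable sequences of sentences.
The following relation in $U_1,\dots,U_d$ is definable: there is an $n$ such that $A^l_n\lhd U_l$ and $\INF\lhd U_l$, for all $l$.
\end{prop}

\begin{proof}
Take $W^1,\dots,W^d$ from Lemma~\ref{pack}.
We regard them as sentences of one signature, and we use the same $k$, $\Phi$ and numbers $s_\lambda$ for all of them.
Our formula says: there is a prime pre-code $V_0\lhd\INF$ such that, for each $l$, some $W^l$-code $V_l$ satisfies $V_0\leq V_l\lhd U_l$.

Suppose the formula holds.
By Lemma~\ref{index}, $V_0$ has an index $n$.
Then each $V_l$ has index $n$.
By Theorem~\ref{sound}, we have $A^l_n\lhd W^l_n\lhd V_l\lhd U_l$.
Moreover, $\INF\leq V_l\lhd U_l$.

Conversely, suppose $n$ is as in the statement.
Let $O_n$ be the theory of an infinite set with a linear order on $n$ of its elements.
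It is complete and interpretable in $\INF$.
Put $V_0:=B^-(O_n)$ and $V_l:=B(W^l_n+\INF)$.
Then $V_0$ is complete, hence prime, and $V_0\lhd\INF$.
By Proposition~\ref{complete}, $V_l$ is a $W^l$-code.
The verification of (C1) and (C2) in its proof did not use $W$, so $V_0$ is a pre-code.
Finally, $V_0\leq V_l\lhd W^l_n+\INF\lhd U_l$.
\end{proof}

\subsection{The Main Theorems}
\begin{proof}[Proof of Theorem~\ref{main}]
By a theorem of Mostowski~\cite{Mos61}, there is a computable sequence of $\Pi^0_1$-sentences $\pi_n$ that are mutually independent over $\PA$; see also \cite[Chapter~2]{Lin03}.
Put $N_n:=\RQ+\pi_n$.
Suppose $N_n\lhd N_m$.
The theory $\PA+\pi_m$ proves $\Con(N_m)$, by reflexivity.
So it proves $\Con(N_n)$ and, by formalised $\Sigma^0_1$-completeness, $\pi_n$.
Hence $n=m$.

No $N_n$ has a finite model.
So, by Proposition~\ref{relations}, the class of theories that interpret some $N_n$ is definable.
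Its $\lhd$-minimal degrees are those of the $N_n$.
Now apply the proposition to enumerations of the triples $(N_m,N_n,N_{m+n})$ and of the triples $(N_m,N_n,N_{mn})$.
On the degrees of the $N_n$, the resulting relations are the graphs of addition and multiplication.
This proves (a).

For (b), apply the proposition to the pairs $(N_n,A_n)$.
This defines the desired relation for $U$ without finite models, that is, for $U\geq\INF$.
If $U$ has a finite model, then $A_n\lhd U$ iff $A_n$ has a finite model.
This is an arithmetical property of $n$, so it is definable by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consequences}]
Both preorders are arithmetical relations between indices.
So every definable relation is arithmetical.

We have $U\bowtie A_n$ iff $U$ is $\lhd$-least among the theories that interpret $A_n$.
By Theorem~\ref{main}, this is a definable relation between $U$ and the number $n$.
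This gives (b) and the first claim of (a).

Let $U_e$ be the theory with index $e$.
A theory $U$ is mutually locally interpretable with $U_e$ iff, for all $n$, we have $A_n\lhd U$ exactly when $A_n\lhd U_e$.
The relation $A_n\lhd U_e$ is arithmetical in $n$ and $e$.
So we have a definable relation between $U$ and $e$.
This gives (c).

Finally, each of $\RR$, $\PA$ and $\ZF$ interprets every c.e.~theory that it locally interprets.
For $\RR$, this is Visser's theorem~\cite{Vis14}.
For $\PA$ and $\ZF$, it is Orey's compactness theorem~\cite{Ore61}; see also \cite[Chapter~6]{Lin03}.
So each of them is $\lhd$-greatest in its class of mutual local interpretability, and that class is definable by (c).
\end{proof}

\begin{cor}
Every automorphism of $\DD$ fixes the $\lhd$-degree of each finitely axiomatised theory and the local degree of each c.e.~theory.
\end{cor}

\subsection{Incompleteness}
We return to the notions with which we started.
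For their definitions, see~\cite{KV24}.

\begin{cor}\label{landscape}
For each of the following properties, there is a first-order formula in $\lhd$ and $\leq$ that holds of a consistent finitely axiomatised theory iff the theory has the property:
\begin{enumerate}[a.]
\item essential undecidability;
\item essential hereditary undecidability;
\item computable inseparability;
\item strong computable inseparability;
\item effective inseparability, equivalently, effective essential incompleteness;
\item strong effective inseparability, equivalently, effective essential hereditary creativity.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalences in (e) and (f) are due to Pour-El~\cite{PE68} and to Kurahashi and Visser~\cite{KV24}, respectively.
All six properties are arithmetical.
So, by Theorem~\ref{consequences}(b), it suffices to see that they pass from a theory to the consistent theories that interpret it.

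For (a) and (b), see~\cite{TMR53,Vis22}.
For the others, map a sentence $\phi$ to the statement that the translation defines a model of $\phi$, for some admissible parameters if there are any.
This computable map sends theorems to theorems, refutable sentences to refutable sentences, and logically refutable sentences to logically refutable sentences.
Such a map transfers both computable and effective inseparability.
\end{proof}

\subsection{Interpretability Alone}\label{alone}
The formulas that we have produced are long, and they use $\leq$ throughout.
For one of the notions of Corollary~\ref{landscape}, there is a short definition in the order of sentences under $\lhd$ alone.

\begin{prop}
For a consistent sentence $A$, the following are equivalent:
\begin{enumerate}[a.]
\item $A$ is computably separable.
\item There is a consistent sentence $C$ such that, for all sentences $X$ and $Y$, if $X\sqcap Y\lhd A$, then $X\lhd C$ or $Y\lhd C$.
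\end{enumerate}
\end{prop}

\begin{proof}
``(a) to (b)''. From a computable separating set we can compute, for each $\phi$, a consistent sentence $B_\phi$ among $A\wedge\phi$ and $A\wedge\neg\,\phi$.
Let $C$ be a finite axiomatisation of Elementary Arithmetic together with the true statement that all $B_\phi$ are consistent.
By the Interpretation Existence Lemma~\cite{Vis17}, $C$ interprets each $B_\phi$.
If $X\sqcap Y\lhd A$, there is a $\phi$ with $X\lhd A\wedge\phi$ and $Y\lhd A\wedge\neg\,\phi$.
So $C$ interprets $X$ or $Y$.

\medskip
``(b) to (a)''. Given $\phi$, search for an interpretation of $A\wedge\phi$ or of $A\wedge\neg\,\phi$ in $C$.
By (b), the search terminates.
The set of $\phi$ for which it first finds an interpretation of $A\wedge\phi$ separates the theorems of $A$ from its refutable sentences.
\end{proof}

We end with the two questions left open by our method.

\begin{prob}
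Is the degree of $\RQ$ definable from $\lhd$ alone? Is effective inseparability?
\end{prob}

\begin{prob}
Is the $\lhd$-degree of every c.e.~theory definable in $\DD$?
\end{prob}

\end{document}
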